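# Strongly singular and oscillating convolutions on the Heisenberg group via van der Corput's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Choi's sharp $L^2$ theorems for strongly singular and oscillating convolution operators on the Heisenberg group, including the endpoints and necessity. The kernels are radial functions of the planar variable $(|x|^2,t)$. An exact formula turns their eigenvalues into one-dimensional oscillatory integrals, and the sharp exponents are read off from the zeros of a biquadratic polynomial. We also settle the cases $\beta=1,2$, which Choi left open, and give a short proof of his Hardy space theorem.

## 1. Introduction

Fix $n\ge1$ and a real $a\neq0$. The group $\mathbb H=\mathbb H^n_a$ is $\mathbb R^{2n}\times\mathbb R$ with the law
$$(x,t)(y,s)=(x+y,\ t+s-2a\,x^TJy),\qquad J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.$$
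Put $Q=2n+2$ and $\rho(x,t)=(|x|^4+t^2)^{1/4}$. For a distribution $K$, write $K*f(X)=\int K(XY^{-1})f(Y)\,dY$. Let $\|K\|_{\rm op}$ be the best constant in $\|K*f\|_2\le C\|f\|_2$ for $f\in C_c^\infty$.

Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)\ne0$. For $\alpha\in\mathbb R$ and $\beta>0$, let
$$K_{\alpha,\beta}=\rho^{-Q-\alpha}e^{i\rho^{-\beta}}\chi(\rho),\qquad L_{\alpha,\beta}=\rho^{-Q+\alpha}e^{i\rho^{\beta}}\chi(1/\rho).$$
As usual, $K_{\alpha,\beta}$ means the distributional limit of $\psi(\rho^{-\beta}/\Lambda)K_{\alpha,\beta}$ as $\Lambda\to\infty$, where $\psi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. The limit exists by integration by parts in the radial variable $\rho^{-\beta}$. For $s>-1$, set
$$C_s=\frac{s+2}{2}\Big(2s+5+\sqrt{(2s+5)^2-9}\Big).$$

**Theorem 1.** *In each of the following cases, convolution with the kernel is bounded on $L^2(\mathbb H)$ if and only if $\alpha\le(n+\kappa)\beta$.*

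| Kernel | $\kappa$ |
|---|---|
| $K_{\alpha,\beta}$, $\beta>0$ | $\frac12,\ \frac14,\ \frac13$ according as $a^2<C_\beta$, $a^2=C_\beta$, $a^2>C_\beta$ |
| $L_{\alpha,\beta}$, $0<\beta<1$ | $\frac12,\ \frac14,\ \frac13$ according as $a^2<C_{-\beta}$, $a^2=C_{-\beta}$, $a^2>C_{-\beta}$ |
| $L_{\alpha,\beta}$, $1<\beta<2$ | $\frac13$ |
| $L_{\alpha,\beta}$, $\beta>2$ | $\frac12$ |

**Theorem 2.** *If $\beta\in\{1,2\}$, convolution with $L_{\alpha,\beta}$ is bounded on $L^2(\mathbb H)$ if and only if $\alpha<n\beta$.*

### Previous results

Lyall [6] proved that $\alpha\le n\beta$ is sufficient for $K_{\alpha,\beta}$, and that $\alpha\le(n+\frac12)\beta$ is necessary. He used the group Fourier transform and Erdélyi's uniform asymptotics for Laguerre functions. Laghi and Lyall [5] settled the case $a^2<C_\beta$. They computed a mixed Hessian determinant of order $2n+1$, and applied Hörmander's $L^2$ theorem and the Cotlar–Stein lemma.

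The other cases of Theorem 1 are the main results of Choi [1], whose proof is the only one I know. In addition to the determinant and Cotlar–Stein, it analyses the singularities of both projections of the canonical relation. It then applies the theorems of Pan–Sogge and Greenleaf–Seeger on degenerate oscillatory integral operators.

Two points about the arXiv text of [1] should be noted. It states necessity, but gives an argument only for sufficiency. It also prints $C_\beta$ in the second row of the table. The correct threshold is $C_{-\beta}$, which is what the determinant in [1] gives for the phase $\rho^{+\beta}$.

### What is new

Sections 2–4 prove both directions of Theorem 1, for all rows at once. The proof uses no theorem on oscillatory integral operators, no Cotlar–Stein lemma, no determinant and no Laguerre asymptotics. Section 5 proves Theorem 2, which to my knowledge is new. Section 6 reproves the Hardy space theorem of [1], without molecules or $L^2$ estimates.

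As in [6], we start from the group Fourier transform. The new step for this problem is to integrate out the Laguerre function exactly, before estimating anything. The identity used is classical and is a form of Mehler's formula. Müller and Seeger [7] use a related superposition of Schrödinger kernels for the wave equation.

### Tools

The proof of Theorem 1 quotes three textbook facts.

**(A) Radial kernels** [10, Ch. 1]. Let
$$\ell_k(u)=\sum_{j=0}^k\binom kj\frac{(n-1)!}{(n-1+j)!}(-u)^j$$
be the Laguerre polynomial of type $n-1$, normalized by $\ell_k(0)=1$. If $K\in L^1(\mathbb H)$ depends only on $|x|$ and $t$, its group Fourier transform is diagonal, and
$$\|K\|_{\rm op}=\sup_{k\ge0,\ \tau\ne0}\Big|\int K(x,t)\,e^{-i\tau t}\,\ell_k(2|a\tau||x|^2)\,e^{-|a\tau||x|^2}\,dx\,dt\Big|.$$

**(B) Stationary phase in the plane** [4, §7.7], [8, §1.1]. Suppose a smooth real phase $\Phi(z,\zeta)$ has, for each $\zeta$, exactly one critical point $z(\zeta)$, which is nondegenerate. For $g\in C_c^\infty$ and $\lambda\ge1$,
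$$\int_{\mathbb R^2}g(z)e^{i\lambda\Phi(z,\zeta)}dz=\lambda^{-1}e^{i\lambda\Phi(z(\zeta),\zeta)}B_\lambda(\zeta).$$
Locally in $\zeta$, each derivative of $B_\lambda$ is bounded uniformly in $\lambda$. Moreover $B_\lambda(\zeta)=\omega(\zeta)g(z(\zeta))+O(\lambda^{-1})$, with $\omega$ smooth and nowhere zero. The bounds are uniform for $g$ in a *bounded family*, meaning a family with a common compact support and uniform bounds on each derivative.

**(C) Integrals in one variable** [9, Ch. VIII, §1]. Let $j\ge2$, let $A\in C_c^\infty(\mathbb R)$, and let $\phi$ be smooth and real.

- If $|\phi^{(j)}|\ge\varepsilon$ on an interval containing $\operatorname{supp}A$, then $|\int Ae^{i\lambda\phi}|\lesssim_j(\varepsilon\lambda)^{-1/j}\|A'\|_1$. This is van der Corput's lemma.
- Suppose $\phi'$ vanishes to order exactly $j-1$ at $\xi_0$. If $A$ is supported close enough to $\xi_0$ and $A(\xi_0)\ne0$, then $\lambda^{1/j}|\int Ae^{i\lambda\phi}|$ tends to a positive limit as $\lambda\to\infty$.

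## 2. An exact formula

For a function $F$ on $\mathbb R^2$, put $F^\sharp(x,t)=F(|x|^2,t)$ and $\widehat F(\zeta)=\int F(z)e^{-iz\cdot\zeta}dz$.

**Lemma 3.** *If $F\in\mathcal S(\mathbb R^2)$, then $\|F^\sharp\|_{\rm op}=\sup_{k\ge0,\,\tau\ne0}|m_F(k,\tau)|$, where*
$$m_F(k,\tau)=\frac{\pi^{n-1}}2\int_{\mathbb R}\widehat F(\xi,\tau)\,\frac{e^{i(2k+n)\arctan(\xi/|a\tau|)}}{(\xi^2+a^2\tau^2)^{n/2}}\,d\xi.\tag{1}$$

*Proof.* Put $b=|a\tau|$. In (A), set $r=|x|^2$, so that $dx$ becomes $\pi^nr^{n-1}dr/(n-1)!$. Insert
$$\int F(r,t)e^{-i\tau t}dt=\frac1{2\pi}\int\widehat F(\xi,\tau)e^{ir\xi}d\xi .$$
The resulting double integral converges absolutely. With $\mu=b-i\xi$, the binomial theorem evaluates the integral in $r$:
$$\int_0^\infty\ell_k(2br)e^{-\mu r}\frac{r^{n-1}\,dr}{(n-1)!}=\sum_{j=0}^k\binom kj\frac{(-2b)^j}{\mu^{n+j}}=(-1)^k\frac{(b+i\xi)^k}{(b-i\xi)^{k+n}}.$$
Hence the integral in (A) equals $(-1)^km_F(k,\tau)$. ∎

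Let $D_\delta F(z)=\delta^{-n-1}F(z/\delta)$. On $\mathbb H$ this is an $L^1$-normalized automorphic dilation, so it preserves operator norms. By (1),
$$m_{D_\delta F}(k,\tau)=m_F(k,\delta\tau).\tag{2}$$

## 3. A single scale

Fix $\gamma\ne0$ and consider
$$G_\lambda(z)=g(z)e^{i\lambda|z|^\gamma},\qquad\lambda\ge1,$$
where $g$ ranges over a bounded family in $C_c^\infty(\mathbb R^2\setminus0)$. All upper bounds below are uniform in $g$, $\lambda$, $k$ and $\tau$. We write $O(\lambda^{-\infty})$ for a quantity that is $O(\lambda^{-M})$ for every $M$.

### Reduction to one variable

We have
$$\widehat{G_\lambda}(\lambda\zeta)=\int g(z)e^{i\lambda(|z|^\gamma-z\cdot\zeta)}dz .$$
The phase has gradient $\Gamma(z)-\zeta$, where $\Gamma(z)=\gamma|z|^{\gamma-2}z$. Choose $\theta\in C_c^\infty(\mathbb R^2\setminus0)$ equal to $1$ near the image under $\Gamma$ of the common support. Let $\Omega\not\ni0$ be a compact annulus whose interior contains $\operatorname{supp}\theta$.

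Define $R_\lambda$ by $\widehat{R_\lambda}(\lambda\zeta)=(1-\theta(\zeta))\widehat{G_\lambda}(\lambda\zeta)$. Where $\theta(\zeta)\ne1$, the gradient has size $\gtrsim1+|\zeta|$. Integration by parts shows that every Schwartz seminorm of $R_\lambda$ is $O(\lambda^{-\infty})$. Therefore
$$|m_{R_\lambda}|\le\|R_\lambda^\sharp\|_{L^1}=O(\lambda^{-\infty}).\tag{3}$$

Now suppose $\gamma\ne1$. Then $\Gamma$ is a diffeomorphism of $\mathbb R^2\setminus0$, so $\Gamma^{-1}(\zeta)$ is the only critical point and is nondegenerate. The critical value is $c|\zeta|^\sigma$, where
$$\sigma=\frac{\gamma}{\gamma-1},\qquad c=(1-\gamma)|\gamma|^{-\sigma}\ne0.$$
Replace $(\xi,\tau)$ by $(\lambda\xi,\lambda\tau)$ in (1), and apply (3) and (B). This gives
$$m_{G_\lambda}(k,\lambda\tau)=\lambda^{-n}\int A_\lambda(\xi,\tau)e^{i\lambda\phi(\xi)}d\xi+O(\lambda^{-\infty}),\tag{4}$$
$$\phi(\xi)=c(\xi^2+\tau^2)^{\sigma/2}+\frac{2k+n}{\lambda}\arctan\frac{\xi}{|a\tau|}.$$
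The amplitudes $A_\lambda$ form a bounded family supported in $\operatorname{supp}\theta$. Up to $O(\lambda^{-1})$, they equal $g\circ\Gamma^{-1}$ times a fixed smooth nonvanishing function.

Differentiating the phase gives
$$\phi'(\xi)=\frac{h(\xi,\tau)+E}{\xi^2+a^2\tau^2},\tag{5}$$
where
$$E=\frac{(2k+n)|a\tau|}{\lambda},\qquad h(\xi,\tau)=c\sigma\,\xi(\xi^2+a^2\tau^2)(\xi^2+\tau^2)^{\sigma/2-1}.$$
One more differentiation gives $\partial_\xi h=c\sigma(\xi^2+\tau^2)^{\sigma/2-2}P(\xi,\tau)$, with
$$P(\xi,\tau)=(1+\sigma)\xi^4+\big(3-(1-\sigma)a^2\big)\xi^2\tau^2+a^2\tau^4.\tag{6}$$
Let $d$ be the largest multiplicity of a real zero of $P(\cdot,1)$, with $d=0$ if there is none. Put
$$\kappa=\frac1{d+2}.$$

**Proposition 4.** *Let $\gamma\notin\{0,\frac12,1\}$.*

1. *There is $C_0$ such that $m_{G_\lambda}(k,\lambda\tau)=O(\lambda^{-\infty})$ unless $C_0^{-1}\le\max(|\tau|,E)\le C_0$.*
2. *In all cases, $|m_{G_\lambda}(k,\lambda\tau)|\lesssim\lambda^{-n-\kappa}$.*
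3. *For some fixed $g\in C_c^\infty(\mathbb R^2\setminus0)$, we have $\|G_\lambda^\sharp\|_{\rm op}\gtrsim\lambda^{-n-\kappa}$ along a sequence $\lambda\to\infty$.*

*Proof.* The right side of (5) is smooth in $(\xi,\tau,E)\in(\mathbb R^2\setminus0)\times\mathbb R$, including at $\tau=0$. In particular, $|\phi^{(j)}|\lesssim_j1+E$ on $\Omega$ for $j\ge1$.

*Part 1.* Take $C_0$ large. If $|\tau|>C_0$, the integral in (4) vanishes. If $E>C_0$, then $|\phi'|\gtrsim E$ on $\Omega$. If $|\tau|$ and $E$ are both less than $C_0^{-1}$, then $|\phi'|\gtrsim1$ on $\Omega$, because $h(\xi,0)\ne0$ for $\xi\ne0$. In the last two cases, integrate by parts repeatedly.

*Part 2.* We may assume that $(\xi,\tau,E)$ lies in the compact set $\Omega\times[0,C_0]$. Suppose that $\phi',\dots,\phi^{(d+2)}$ all vanish at a point of this set. By (5), $P(\cdot,\tau)$ then has a zero of multiplicity at least $d+1$ there. For $\tau\ne0$, this contradicts the definition of $d$, by homogeneity. For $\tau=0$, it contradicts $P(\xi,0)=(1+\sigma)\xi^4\ne0$. Here $\sigma\ne-1$ because $\gamma\ne\frac12$.

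By compactness, $\sum_{j=1}^{d+2}|\phi^{(j)}|\gtrsim1$. Split the integral in (4) by a partition of unity into $O(1)$ intervals of small fixed length. On each interval, a single derivative $\phi^{(j)}$ with $1\le j\le d+2$ is bounded away from zero. That interval contributes $O(\lambda^{-1/j})$, by (C) if $j\geq 2$ and by integration by parts if $j=1$.

*Part 3.* Choose $\xi_0\ne0$ at which $P(\cdot,1)$ vanishes to order exactly $d$. Since $P$ is even in $\xi$, while $h$ is odd and vanishes only at $\xi=0$, we may assume $h(\xi_0,1)<0$. Take
$$\tau=1,\qquad\lambda=\frac{(2k+n)|a|}{|h(\xi_0,1)|},\qquad k\to\infty.$$
Then $E=-h(\xi_0,1)$, the phase $\phi$ does not depend on $k$, and $\phi'$ vanishes to order exactly $d+1$ at $\xi_0$. Let $g$ be supported near $\Gamma^{-1}(\xi_0,1)$ and nonzero at that point. By (C), the leading term of $A_\lambda$ contributes $\gtrsim\lambda^{-\kappa}$ in modulus to the integral in (4). The rest of $A_\lambda$ contributes $O(\lambda^{-1})$. ∎

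## 4. Proof of Theorem 1

Put $\nu=\alpha/\beta$. Let $\gamma=-\beta/2$ for $K_{\alpha,\beta}$ and $\gamma=\beta/2$ for $L_{\alpha,\beta}$. Since $\rho^2=|z|$ when $z=(|x|^2,t)$, both kernels have the form $F^\sharp$, with
$$F(z)=|z|^{\gamma\nu-n-1}e^{i|z|^\gamma}\chi(|z|^{-\gamma/\beta}),\qquad z\in\mathbb R^2\setminus0.$$
For every $\lambda\ge1$,
$$F=\lambda^\nu D_{\lambda^{1/\gamma}}\big(w_\lambda e^{i\lambda|z|^\gamma}\big),\qquad w_\lambda(z)=|z|^{\gamma\nu-n-1}\chi(\lambda^{-1/\beta}|z|^{-\gamma/\beta}).\tag{7}$$
As $\lambda\to\infty$, $w_\lambda$ converges in $C^\infty(\mathbb R^2\setminus0)$ to the nonvanishing function $w_\infty=\chi(0)|z|^{\gamma\nu-n-1}$.

The cases of Theorem 1 are exactly those with $\gamma\ne\frac12,1$. We first check that $\kappa=1/(d+2)$ agrees with the table. We then show that boundedness is equivalent to $\nu\le n+\kappa$.

### The value of $\kappa$

For $L_{\alpha,\beta}$ with $\beta>2$, we have $\sigma>1$. All coefficients in (6) are positive, so $d=0$.

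For $L_{\alpha,\beta}$ with $1<\beta<2$, we have $\sigma<-1$. As a quadratic in $\xi^2$, $P(\xi,1)$ has one positive and one negative root, so $d=1$.

In the remaining cases, $s=-2\gamma>-1$ and $\sigma=s/(s+2)\in(-1,1)$. Complete the square:
$$P(\xi,1)=\big(\sqrt{1+\sigma}\,\xi^2-|a|\big)^2-\Delta\xi^2,\qquad\Delta=(1-\sigma)a^2-2\sqrt{1+\sigma}\,|a|-3.$$
There are no real zeros if $\Delta<0$, two double zeros if $\Delta=0$, and four simple zeros if $\Delta>0$. Thus $\kappa=\frac12,\frac14,\frac13$ respectively. Solving the quadratic in $|a|$ shows that $\Delta$ has the sign of
$$a^2-\Big(\frac{\sqrt{1+\sigma}+\sqrt{4-2\sigma}}{1-\sigma}\Big)^2=a^2-\frac{s+2}4\big(\sqrt{2s+2}+\sqrt{2s+8}\big)^2=a^2-C_s .$$
This gives the table.

### Sufficiency

Let $\eta(u)=\psi(u)-\psi(2u)$. By (7),
$$F=F\,\psi(|z|^\gamma)+\sum_{\lambda=2,4,8,\dots}F_\lambda,\qquad F_\lambda=F\,\eta(|z|^\gamma/\lambda)=\lambda^\nu D_{\lambda^{1/\gamma}}G_\lambda.\tag{8}$$
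The first term is in $C_c^\infty$. The amplitudes $g=w_\lambda\,\eta(|z|^\gamma)$ of the $G_\lambda$ form a bounded family.

Fix $k$ and $\tau$. By (2), $m_{F_\lambda}(k,\tau)=\lambda^\nu m_{G_\lambda}(k,\lambda\tau_\lambda)$, and the parameters in Proposition 4 are
$$\tau_\lambda=\lambda^{1/\gamma-1}\tau,\qquad E_\lambda=\lambda^{1/\gamma-2}(2k+n)|a\tau|.$$
Both exponents are nonzero. So the number of dyadic $\lambda$ for which $|\tau_\lambda|$ or $E_\lambda$ lies in $[C_0^{-1},C_0]$ is bounded independently of $k$ and $\tau$. Apply part 2 of Proposition 4 to these $\lambda$, and part 1 to all others. If $\nu\le n+\kappa$, we obtain
$$\sup_{k,\tau}\sum_\lambda|m_{F_\lambda}(k,\tau)|<\infty .$$
By Lemma 3, the partial sums of (8) define uniformly bounded operators. Applied to $f\in C_c^\infty$, they converge pointwise to $F^\sharp*f$. Fatou's lemma gives $\|F^\sharp\|_{\rm op}<\infty$.

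### Necessity

To isolate one scale, we use a standard localization argument that goes back to Herz [3].

**Lemma 5.** *For $\varphi$ in a bounded family in $C_c^\infty(\mathbb H)$ and any distribution $K$, we have $\|\varphi K\|_{\rm op}\lesssim\|K\|_{\rm op}$.*

*Proof.* Fix $v\in C_c^\infty(\mathbb H)$ with $\int v=1$. The function $\varphi(XY^{-1})v(Y)$ is smooth and compactly supported in $(X,Y)$. Expand it in a Fourier series on a large cube, and multiply by cutoffs in $X$ and in $Y$. This writes it as $\sum_ju_j(X)v_j(Y)$, with convergence in $C_c^\infty$ and $\sum_j\|u_j\|_2\|v_j\|_2\lesssim1$.

Replace $(X,Y)$ by $(XW,YW)$ and integrate in $W$:
$$\varphi(XY^{-1})=\sum_j\int u_j(XW)v_j(YW)\,dW.$$
For test functions $f_1,f_2$, it follows that
$$|\langle(\varphi K)*f_1,f_2\rangle|\le\|K\|_{\rm op}\sum_j\int\|v_j(\cdot\,W)f_1\|_2\,\|u_j(\cdot\,W)f_2\|_2\,dW .$$
By Cauchy–Schwarz, the $j$th integral is at most $\|u_j\|_2\|v_j\|_2\|f_1\|_2\|f_2\|_2$. ∎

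Suppose $\|F^\sharp\|_{\rm op}<\infty$. Undo the dilation in (7), and apply Lemma 5 with $\varphi=(g/w_\lambda)^\sharp$. These functions vanish near the origin and form a bounded family for large $\lambda$. Hence, for any bounded family of amplitudes $g$,
$$\|G_\lambda^\sharp\|_{\rm op}\lesssim\lambda^{-\nu}\qquad\text{for all large }\lambda.\tag{9}$$
Part 3 of Proposition 4 now forces $\nu\le n+\kappa$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Here $\gamma=\frac12$ or $\gamma=1$. Formulas (3) and (7)–(9) hold for every $\gamma\neq0$. We also use the classical Bessel asymptotics [9, Ch. VIII]:
$$J_m(r)=\sqrt{2/(\pi r)}\,\cos\big(r-\tfrac{m\pi}2-\tfrac\pi4\big)+O(r^{-3/2}).\tag{10}$$

**Boundedness for $\nu<n$.** By (8), it suffices to prove $\|G_\lambda^\sharp\|_{\rm op}\lesssim\lambda^{-n}$ for radial $g$. For $\gamma=\frac12$, this is immediate from (4).

For $\gamma=1$, we have $\widehat{G_\lambda}(\zeta)=2\pi\int_0^\infty g(r)e^{i\lambda r}J_0(r|\zeta|)\,r\,dr$. By (3), only the region $|\zeta|\sim\lambda$ matters. There, (10) and integration by parts give
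$$|\widehat{G_\lambda}(\zeta)|\lesssim\lambda^{-1/2}\big(1+\big||\zeta|-\lambda\big|\big)^{-2}+\lambda^{-3/2}.$$
A line meets each annulus $j\le|\zeta|\le j+1$ with $j\lesssim\lambda$ in a set of length $O(\lambda^{1/2})$. Taking absolute values in (1) therefore gives $O(\lambda^{-n})$.

**Reduction to $\nu=n$.** Suppose the operator were bounded for some $\nu>n$. By (9), the series (8) for the exponent $n$ would then converge absolutely in operator norm. So it suffices to show that convolution with $L=L_{n\beta,\beta}$ is unbounded.

**The case $\beta=2$.** The kernel $L=\rho^{-2}e^{i\rho^2}\chi(1/\rho)$ is a bounded function. An $L^2$ inequality would therefore extend, by Fatou's lemma, to bounded compactly supported $f$.

For $|x|\le1\le|t|$, we have $L(x,t)=\chi(0)|t|^{-1}e^{i|t|}+O(|t|^{-3/2})$. Hence, uniformly for $|x|\le1$ and $A,B\ge1$,
$$\int_{-A}^{B}L(x,t)e^{-it}dt=\chi(0)\log B+O(1).$$
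Fix a small $\varepsilon>0$. Let $f_R(y,s)=e^{is}$ on $\{|y|\le\varepsilon,\ 0\le s\le3R\}$, and $f_R=0$ elsewhere. For $|x|\le\varepsilon$, $R\le t\le2R$ and large $R$,
$$L*f_R(x,t)=\chi(0)e^{it}\log R\int_{|y|\le\varepsilon}e^{2ia\,x^TJy}dy+O(1).$$
Since $\varepsilon$ is small, the last integral has real part $\gtrsim1$. Thus $\|L*f_R\|_2\gtrsim(\log R)\|f_R\|_2$.

**The case $\beta=1$.** Now $L=\rho^{-n-2}e^{i\rho}\chi(1/\rho)$, so $|L(x,t)|\lesssim(1+|t|)^{-3/2}$. Put $U(x)=\int L(x,t)\,dt$. For test functions $u$ and $v$, let $f_R(x,t)=u(x)v(t/R)$. Dominated convergence gives
$$L*f_R(x,Rt)\to(U*u)(x)\,v(t)\qquad(R\to\infty),$$
with Euclidean convolution on the right. By Fatou's lemma, $\|L\|_{\rm op}<\infty$ would make convolution with $U$ bounded on $L^2(\mathbb R^{2n})$.

For $r=|x|\ge1$, the substitution $t=r^2q$ gives
$$U(x)=\chi(0)r^{-n}\int\frac{e^{ir(1+q^2)^{1/4}}}{(1+q^2)^{(n+2)/4}}\,dq+O(r^{-n-1})=c_1r^{-n-1/2}e^{ir}+O(r^{-n-1}),$$
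with $c_1\ne0$. The second equality uses stationary phase near $q=0$ and one integration by parts elsewhere. In particular, $U\in L^2$. For $1<|\xi|<2$, (10) yields
$$\widehat U(\xi)=(2\pi)^n|\xi|^{1-n}\int_0^\infty U(r)J_{n-1}(r|\xi|)\,r^n\,dr=c_2|\xi|^{\frac12-n}\int_1^\infty e^{ir(1-|\xi|)}\frac{dr}r+O(1),$$
with $c_2\ne0$. The modulus grows like $\log\frac1{|\xi|-1}$ as $|\xi|\downarrow1$. So $\widehat U\notin L^\infty$, and the operator is unbounded. ∎

## 6. Hardy spaces

Let $0<p\le1$, and put $D=Q(1/p-1)$ and $N=\lfloor D\rfloor$. Since $f\mapsto K*f$ commutes with right translations, we use the right-invariant form of $H^p$.

An *atom* is a right translate of a function $f$ with three properties, for some $R>0$:

- $f$ is supported in $\{\rho\le R\}$;
- $|f|\le R^{-Q/p}$;
- $f$ is orthogonal to all polynomials of homogeneous degree at most $N$.

The space $H^p$ consists of the sums $\sum c_jf_j$ of atoms with $\sum|c_j|^p<\infty$, with the infimum quasi-norm. A continuous $u\in H^p$ satisfies $\|u\|_p\lesssim\|u\|_{H^p}$. See [2] for these facts.

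The next theorem is in [1], where $L_{\alpha,1}$ is excluded.

**Theorem 6.** *For every $\beta>0$, convolution with $K_{\alpha,\beta}$ or $L_{\alpha,\beta}$ is bounded on $H^p$ if $\alpha+D\beta<0$, and unbounded if $\alpha+D\beta>0$.*

*Proof of boundedness.* Dilations preserve operator norms on $H^p$. By (8) and the $p$-triangle inequality, it suffices to show that convolution with $G_\lambda^\sharp$ maps each atom to $O(\lambda^D)$ times an atom.

Let $f$ be an atom supported in $\{\rho\le R\}$. Then $G_\lambda^\sharp*f$ has the same vanishing moments and is supported in $\{\rho\lesssim1+R\}$. If $R\ge1$, it is $O(R^{-Q/p})$, as required.

If $R<1$, use that the derivatives of $G_\lambda^\sharp$ of order $j$ are $O(\lambda^j)$. By Taylor's formula, for $\rho(X)\lesssim1$ the function $Y\mapsto G_\lambda^\sharp(XY^{-1})$ differs on $\{\rho\le R\}$ by $O((\lambda R)^{N+1})$ from a polynomial of homogeneous degree at most $N$. Since $\|f\|_1\lesssim R^{-D}$,
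$$|G_\lambda^\sharp*f|\lesssim R^{-D}\min\big(1,(\lambda R)^{N+1}\big)\le\lambda^D .$$

*Proof of unboundedness.* Take $f=\partial_{y_1}^{N+1}f_0$, where $f_0\in C_c^\infty$ has Euclidean Fourier transform nonzero at $(2\gamma e_1,0)$. The functions $f_\lambda(y,s)=\lambda^{Q/p}f(\lambda y,\lambda^2s)$ are bounded in $H^p$.

Let $K^{(\lambda)}$ be the dilate of $F^\sharp$ given by (7). Away from the origin it equals $\lambda^\nu w_\lambda^\sharp e^{i\lambda\Phi}$, where $\Phi=\rho^{2\gamma}$. Boundedness on $H^p$ would give $\|K^{(\lambda)}*f_\lambda\|_p\lesssim1$. On the other hand, for $X\ne0$, rescaling the convolution integral gives
$$\lambda^{-\nu-D}\,|K^{(\lambda)}*f_\lambda(X)|\to\big|w_\infty^\sharp(X)\,\widehat f(V(X),0)\big|,\qquad V=\nabla_x\Phi+2a(\partial_t\Phi)Jx .$$
Since $V(e_1,0)=2\gamma e_1$, the limit is nonzero near $(e_1,0)$. Fatou's lemma forces $\nu+D\le0$. ∎
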